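\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[margin=2.6cm]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Ex}{\mathbb{E}}
\renewcommand{\Pr}{\mathbb{P}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\ii}{\mathfrak{i}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\conv}{\operatorname{conv}}

\begin{document}

\title[A short proof for Poisson--Delaunay simplices]{A short proof of the limit theorems for high-dimensional Poisson--Delaunay simplices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A short proof is given of the theorem of Gusakova and Th\"ale on the logarithmic volume of weighted typical Poisson--Delaunay simplices in high dimensions. That theorem comprises a concentration inequality, a Cram\'er-type estimate, a moderate deviations principle and a Berry--Esseen bound. The moments of the volume are written as a product of quotients of gamma functions whose poles and zeros can be paired in order. As a result, all cumulants are bounded by the variance through a single inequality, valid for every dimension $n\ge3$ and every weight. No asymptotics for polygamma functions are needed for this theorem, and the central limit theorem is obtained uniformly in the weight.
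\end{abstract}

\maketitle

\section{Introduction and selected results}

Many quantities attached to a convex body become nearly Gaussian when the dimension is large, Klartag's theorem on marginals \cite{Klartag} being a well-known instance. In stochastic geometry the body is itself random, and a basic quantity is the volume of a random simplex. For a fixed number of independent vertices, its asymptotic normality goes back to Ruben \cite{Ruben} and Mathai \cite{Mathai}. Grote, Kabluchko and Th\"ale \cite{GKT} let the number of vertices grow with the dimension and proved limit theorems for the logarithm of the volume. Related models are treated in \cite{EK,HJP}.

Gusakova and Th\"ale \cite{GT} took up the same question for a simplex drawn from the Delaunay tessellation of a stationary Poisson process of intensity $\gamma$ in $\R^n$. Each cell is weighted by the $(\mu+1)$st power of its volume, where $\mu>-2$, and $Y_{\mu,n}$ denotes the logarithmic volume of the selected cell. Their main result is \cite[Theorem 4.3]{GT} (we use the numbering of the arXiv version). It describes the fluctuations of $Y_{\mu,n}$ in four regimes for the growth of $\mu$ with $n$, and an extension to $\beta$-Delaunay tessellations appears in \cite{GKT3}. The purpose of this note is to give a simpler proof of that result, which is Theorem \ref{thm:main} below. As an illustration, here is the picture for the typical cell, that is, for $Y_n:=Y_{-1,n}$. We write $\Phi$ for the standard Gaussian distribution function.

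\begin{theorem}\label{thm:intro}
Put $m_n:=-\frac n2\log(2\pi n)+\frac74\log n-\log\gamma$ and $w_n:=\frac12\log\frac n2$.
\begin{itemize}
\item[(i)] As $n\to\infty$, we have $\Ex Y_n=m_n+O(1)$ and $\Var Y_n=\frac12\log n+O(1)$.
\item[(ii)] There is an absolute constant $C$ such that, for all $n\ge3$,
\[
\sup_{y\in\R}\Big|\Pr\Big(\frac{Y_n-\Ex Y_n}{\sqrt{\Var Y_n}}\le y\Big)-\Phi(y)\Big|\le\frac{C}{\sqrt{\log n}}.
\]
\item[(iii)] For every $x>0$, we have $w_n^{-1}\log\Pr(Y_n-m_n\ge xw_n)\to-x^2/2$ as $n\to\infty$.
\end{itemize}
\end{theorem}

This is \cite[Theorem 1.1]{GT}, with a necessary correction in part (iii). In the arXiv version the threshold is $x$ instead of $xw_n$ and the centring is $m_n-\frac n2(1-\log2)$. With these choices the probability tends to $1$, by part (i) and Chebyshev's inequality. The mod-$\phi$ convergence and the two-sided large deviations principle of \cite[Section 5]{GT} are separate results, which we do not discuss.

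The proof in \cite{GT} starts from a formula for the moments of the volume. It develops identities and bounds for sums of polygamma functions, estimates the variance and the higher cumulants separately, compares them regime by regime, and concludes with the theory of Saulis and Statulevi\v{c}ius \cite{SS}. Our observation is that the gamma functions in the moment formula should be kept in pairs, one from the numerator and one from the denominator. The pairs can be chosen so that every cumulant of order $m\ge2$ takes the form
\[
c_m(Y_{\mu,n})=(-1)^m\,m!\sum_{(p,q)}\int_p^q\frac{\dd x}{(\mu+2+x)^{m+1}},\qquad 1\le p\le q,
\]
where the intervals $[p,q]$ depend on $n$ only. Comparing the integrands for $m$ and for $2$ gives the required cumulant bound at once, and keeping some of the intervals gives a lower bound on the variance. This is the content of Proposition \ref{prop:cum}. Together with the known moment formula and the known consequences of a cumulant bound, it proves the main theorem. We nevertheless give direct proofs of these two ingredients as well, so that only textbook facts are quoted.

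The closest precedent we know for our comparison is due to Heerten, Sambale and Th\"ale \cite[Section 3]{HST}. They consider generating polynomials $\prod_j(1-z^{b_j})/(1-z^{a_j})$ with $a_j\le b_j$, and bound the cumulants, which are multiples of $\sum_j(b_j^m-a_j^m)$, in terms of the variance. Bounds of this shape for general zero-free polynomials are due to Michelen and Sahasrabudhe \cite{MS}. Conditions under which the logarithm of a ratio of gamma functions has derivatives of alternating sign were studied by Karp and Prilepkina \cite{KP}. For volumes and determinants that factorize into independent beta variables, Berry--Esseen bounds are derived from that factorization in \cite{HJP,Zhao}. None of these results is used below.

\medskip

Section \ref{sec:model} defines the model and computes the moments. Section \ref{sec:cum} contains the cumulant bound and the proof of the main theorem, which includes Theorem \ref{thm:intro} (ii). Section \ref{sec:fixed} is not needed for the main theorem and supplies parts (i) and (iii) of Theorem \ref{thm:intro}.

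\section{Weighted Delaunay simplices}\label{sec:model}

\subsection{The model}

Throughout, $n\ge3$. Let $\eta$ be a stationary Poisson process in $\R^n$ with intensity $\gamma>0$. Let $\mathscr D$ be the set of all simplices spanned by $n+1$ points of $\eta$ whose open circumball contains no point of $\eta$. We write $V_n(\tau)$ and $z(\tau)$ for the volume and the circumcentre of a simplex $\tau$, and $\kappa_n$ for the volume of the unit ball. For $\mu>-2$, the weighted typical simplex $Z_\mu$ is defined by
\[
\Ex f(Z_\mu)=\frac1{\gamma_\mu}\,\Ex\sum_{\tau\in\mathscr D,\ z(\tau)\in[0,1]^n}f(\tau-z(\tau))\,V_n(\tau)^{\mu+1}
\]
for measurable $f\ge0$. Here $\gamma_\mu$ is the normalizing constant, which is finite by Proposition \ref{prop:mom} below. We put
\[
Y_{\mu,n}:=\log V_n(Z_\mu),\qquad \widetilde Y_{\mu,n}:=\frac{Y_{\mu,n}-\Ex Y_{\mu,n}}{\sqrt{\Var Y_{\mu,n}}}.
\]
Taking $f=V_n^s$ gives $\Ex e^{sY_{\mu,n}}=\gamma_{\mu+s}/\gamma_\mu$ for $s>-\mu-2$. The cumulants of $Y_{\mu,n}$ are therefore
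\begin{equation}\label{eq:cumdef}
c_m(Y_{\mu,n})=\frac{\dd^m}{\dd\mu^m}\log\gamma_\mu,\qquad m\ge1.
\end{equation}

\subsection{Moments of the volume}

From now on $t:=\mu+2>0$. The symbol $\propto$ denotes equality up to a positive factor depending only on $n$ and $\gamma$.

\begin{proposition}\label{prop:mom}
We have $\gamma_\mu\propto(\gamma\kappa_n n!)^{-t}F(t)$, where
\begin{equation}\label{eq:F}
F(t):=\frac{\Gamma(n-1+t)}{\Gamma\big(\frac{n+t}2\big)}\cdot
\frac{\Gamma\big(\frac{n(n-1)+(n+1)t}2\big)}{\Gamma\big(\frac{n(n-1)+nt}2\big)}\cdot
\prod_{i=1}^n\frac{\Gamma\big(\frac{i+t}2\big)}{\Gamma\big(\frac{n+t}2\big)}.
\end{equation}
\end{proposition}

This formula is not new. For integer $t$ it goes back to Miles, see \cite{Miles} and \cite[Theorem 10.4.5]{SW}, and for real $t$ it is derived in \cite{GT} from results on beta simplices \cite{KTT}. Our derivation uses the classical correspondence between simplices of circumradius less than one and correlation matrices, cf.\ \cite{DL}.

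We write $S\succ0$ if the symmetric matrix $S$ is positive definite, and we use two facts from \cite[Section 2.1]{Muirhead}. First, the map sending $x_1,\dots,x_n\in\R^n$ to their Gram matrix $G$ carries Lebesgue measure to a constant multiple of $(\det G)^{-1/2}\,\dd G$ on $\{G\succ0\}$. Second, for $(n+1)\times(n+1)$ matrices and $t>0$,
\begin{equation}\label{eq:mgamma}
\int_{S\succ0}e^{-\tr S}(\det S)^{t/2-1}\,\dd S=\pi^{n(n+1)/4}\prod_{i=0}^n\Gamma\Big(\frac{i+t}2\Big).
\end{equation}

\begin{proof}[Proof of Proposition \ref{prop:mom}]
Let $V$ and $R$ be the volume and the circumradius of $\conv(0,x_1,\dots,x_n)$. Then $(n!V)^2=\det G$. The circumcentre $z$ solves $\langle z,x_i\rangle=G_{ii}/2=:\ell_i$, so that $R^2=\ell^\top G^{-1}\ell$. The circumball is empty with probability $e^{-\gamma\kappa_nR^n}$. Applying the Mecke formula \cite[Corollary 3.2.3]{SW} and integrating out the position of one vertex, we obtain
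\begin{equation}\label{eq:mecke}
\gamma_\mu=\frac{\gamma^{n+1}}{(n+1)!}\int_{(\R^n)^n}V^{t-1}e^{-\gamma\kappa_nR^n}\,\dd x
\propto(n!)^{-t}\int e^{-\gamma\kappa_nR^n}\,\dd\nu,
\end{equation}
where $\dd\nu:=(\det G)^{t/2-1}\,\dd G$ on $\{G\succ0\}$.

We first integrate a different function of $R$. With $x_0:=0$, put $Q:=(1-\frac12\|x_i-x_j\|^2)_{i,j=0}^n$. The map $G\mapsto Q$ extends to an affine bijection from the symmetric $n\times n$ matrices onto the symmetric $(n+1)\times(n+1)$ matrices with unit diagonal. Subtracting row $0$ from the other rows, and then column $0$ from the other columns, turns $Q$ into
\[
\begin{pmatrix}1&-\ell^\top\\-\ell&G\end{pmatrix}.
\]
Hence $Q\succ0$ if and only if $G\succ0$ and $R<1$, and in that case $\det Q=(1-R^2)\det G$. Now substitute $S_{ij}=\sqrt{s_is_j}\,Q_{ij}$ in \eqref{eq:mgamma}. The Jacobian is $\prod_is_i^{n/2}$, so each of the $n+1$ variables $s_i>0$ contributes a factor $\Gamma(\frac{n+t}2)$. It follows that
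\begin{equation}\label{eq:aux}
\int_{R<1}(1-R^2)^{t/2-1}\,\dd\nu\propto\int_{Q\succ0}(\det Q)^{t/2-1}\,\dd Q
\propto\frac{\prod_{i=0}^n\Gamma\big(\frac{i+t}2\big)}{\Gamma\big(\frac{n+t}2\big)^{n+1}}.
\end{equation}

The scaling $G\mapsto r^2G$ multiplies $R$ by $r$ and $\nu$ by $r^b$, where $b:=n(n-1+t)$. Also $\nu(R\le\frac12)<\infty$ by \eqref{eq:aux}. The image of $\nu$ under $R$ is thus a multiple of $r^{b-1}\,\dd r$, and the ratio of the $\nu$-integrals in \eqref{eq:mecke} and \eqref{eq:aux} equals
\[
\frac{\int_0^\infty e^{-\gamma\kappa_nr^n}r^{b-1}\,\dd r}{\int_0^1(1-r^2)^{t/2-1}r^{b-1}\,\dd r}
\propto(\gamma\kappa_n)^{-t}\,\frac{\Gamma(n-1+t)\,\Gamma\big(\frac{b+t}2\big)}{\Gamma\big(\frac b2\big)\,\Gamma\big(\frac t2\big)}.
\]
Multiplying this by the right-hand side of \eqref{eq:aux} gives $(\gamma\kappa_n)^{-t}F(t)$, as required.
\end{proof}

\section{A cumulant bound and its consequences}\label{sec:cum}

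\subsection{Pairing poles with zeros}

The following proposition contains all the estimates specific to the model.

\begin{proposition}\label{prop:cum}
Let $n\ge3$, $\mu>-2$ and $\Delta:=(\mu+3)\sqrt{\Var Y_{\mu,n}}$. Then
\begin{equation}\label{eq:cum}
|c_m(\widetilde Y_{\mu,n})|\le\frac{m!}{2\,\Delta^{m-2}},\qquad m\ge3.
\end{equation}
Moreover, $\Delta^2\ge J_n(\mu+3)$, where
\[
J_n(a):=\frac12\int_0^{n-1}\frac{x\,\dd x}{(1+x/a)^2},\qquad a>0.
\]
\end{proposition}

\begin{proof}
The series $(\log\Gamma)''(x)=\sum_{k\ge0}(x+k)^{-2}$ shows that, for $\lambda>0$ and $p\ge0$,
\[
\frac{\dd^2}{\dd t^2}\log\Gamma\big(\lambda(t+p)\big)=\sum_{k\ge0}\frac1{(t+p+k/\lambda)^2}.
\]
In each quotient in \eqref{eq:F}, we pair the $k$th term coming from the numerator with the $k$th term coming from the denominator. By \eqref{eq:cumdef} this gives
\begin{equation}\label{eq:var}
\Var Y_{\mu,n}=(\log F)''(t)=\sum_{(p,q)}\Big[\frac1{(t+p)^2}-\frac1{(t+q)^2}\Big],
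\end{equation}
where $(p,q)$ runs, with multiplicity, through the three families
\[
(n-1+k,\ n+2k),\qquad\Big(\frac{n(n-1)+2k}{n+1},\ \frac{n(n-1)+2k}{n}\Big),\qquad(i+2k,\ n+2k),
\]
with $k\ge0$ and $1\le i\le n$. Every pair satisfies $1\le p\le q$, because $n(n-1)\ge n+1$. Differentiating \eqref{eq:var} term by term, we find for $m\ge2$ that
\[
(-1)^mc_m(Y_{\mu,n})=m!\sum_{(p,q)}\int_p^q\frac{\dd x}{(t+x)^{m+1}}.
\]
Since $t+x\ge\mu+3$ in every integral, we get $|c_m(Y_{\mu,n})|\le\frac{m!}2(\mu+3)^{2-m}\Var Y_{\mu,n}$. This is \eqref{eq:cum}.

For the second claim, take $m=2$, keep only the third family, and bound the sum over $k$ from below by an integral:
\[
\Var Y_{\mu,n}\ge\sum_{i=1}^n\int_i^n\sum_{k\ge0}\frac{2\,\dd x}{(t+x+2k)^3}
\ge\sum_{i=1}^n\int_i^n\frac{\dd x}{2(t+x)^2}
=\int_1^n\frac{\lfloor x\rfloor\,\dd x}{2(t+x)^2}.
\]
As $\lfloor x\rfloor\ge x-1$, the right-hand side is at least $(\mu+3)^{-2}J_n(\mu+3)$.
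\end{proof}

\subsection{From cumulants to normal approximation}

Up to constants, the next lemma is a known special case of the results in \cite{SS}, see also the survey \cite{DJS}. The proof is Cram\'er's method of exponential tilting, which is brief under the hypothesis \eqref{eq:cum}. It uses Esseen's inequality \cite[Section XVI.3]{Feller}: for every centred random variable $W$ and every $T>0$,
\begin{equation}\label{eq:esseen}
\sup_{y\in\R}|\Pr(W\le y)-\Phi(y)|\le\frac1\pi\int_{-T}^T\big|\Ex e^{\ii uW}-e^{-u^2/2}\big|\,\frac{\dd u}{|u|}+\frac4T.
\end{equation}

\begin{lemma}\label{lem:tilt}
Let $X$ have mean $0$, variance $1$ and moments of all orders. Suppose that $\Delta>0$ and $|c_m(X)|\le\frac{m!}2\Delta^{2-m}$ for all $m\ge3$. Then, with absolute constants $c,C>0$,
\begin{itemize}
\item[(a)] $\Pr(X\ge y)\le\exp\big(-\frac{y^2}{2+2y/\Delta}\big)$ for all $y\ge0$;
\item[(b)] $|\Pr(X\le y)-\Phi(y)|\le C/\Delta$ for all $y\in\R$;
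\item[(c)] $\big|\log\frac{\Pr(X\ge y)}{1-\Phi(y)}\big|\le C(1+y^3)/\Delta$ whenever $y\ge0$ and $1+y\le c\Delta$.
\end{itemize}
\end{lemma}

\begin{proof}
All implicit constants in this proof are absolute. The series $\Lambda(z):=\sum_{m\ge2}c_m(X)z^m/m!$ converges for complex $|z|<\Delta$, and the Taylor coefficients of $e^\Lambda$ are $\Ex X^m/m!$. Hence $\Ex\cosh(rX)<\infty$ for $0\le r<\Delta$, and $\Ex e^{zX}=e^{\Lambda(z)}$ for $|z|<\Delta$. Comparison with the geometric series gives
\begin{equation}\label{eq:Lambda}
|\Lambda(z)|\le\frac{|z|^2}{2(1-|z|/\Delta)},\qquad|\Lambda'''(z)|\le\frac{3}{\Delta(1-|z|/\Delta)^4}.
\end{equation}
In particular, $|\Lambda'''(z)|\le5/\Delta$ for $|z|\le\Delta/10$.

(a) For $h:=y/(1+y/\Delta)$ we have $\Lambda(h)\le hy/2$. By Markov's inequality, $\Pr(X\ge y)\le e^{\Lambda(h)-hy}\le e^{-hy/2}$.

(b) For $0\le h\le\Delta/20$, define
\[
\dd\Pr_h:=e^{hX-\Lambda(h)}\,\dd\Pr,\qquad v^2:=\Lambda''(h)\in\big[\tfrac34,\tfrac54\big],\qquad W:=\frac{X-\Lambda'(h)}v.
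\]
Taylor's formula for $\Lambda$ at $h$ shows that, for real $|u|\le\Delta/40$,
\[
\Ex_he^{\ii uW}=e^{-u^2/2+r(u)},\qquad|r(u)|\le\frac{5|u|^3}{6v^3\Delta}\le\frac{2|u|^3}\Delta\le\frac{u^2}4.
\]
Thus $|\Ex_he^{\ii uW}-e^{-u^2/2}|\le2\Delta^{-1}|u|^3e^{-u^2/4}$, and \eqref{eq:esseen} with $T=\Delta/40$ yields
\begin{equation}\label{eq:tiltedBE}
\sup_{w\in\R}|\Pr_h(W\le w)-\Phi(w)|=O(1/\Delta).
\end{equation}
The case $h=0$ is (b).

(c) We may assume $y\le\Delta/40$. Since $\Lambda''\ge\frac34$ on $[0,\Delta/20]$, there is an $h\le4y/3$ in this interval with $\Lambda'(h)=y$. Taylor's formula at $0$ gives $y=h+O(y^2/\Delta)$, $v=1+O(y/\Delta)$ and $\Lambda(h)=h^2/2+O(y^3/\Delta)$. Consequently,
\begin{equation}\label{eq:saddle}
hv=y+O(y^2/\Delta),\qquad\Lambda(h)-hy=-y^2/2+O(y^3/\Delta).
\end{equation}
For a standard Gaussian variable $N$, let $g(s):=\Ex[e^{-sN}\mathbf 1_{\{N\ge0\}}]=e^{s^2/2}(1-\Phi(s))$. The function $w\mapsto e^{-hvw}\mathbf 1_{\{w\ge0\}}$ takes values in $[0,1]$ and its superlevel sets are intervals. So \eqref{eq:tiltedBE} implies
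\[
\Pr(X\ge y)=e^{\Lambda(h)-hy}\,\Ex_h\big[e^{-hvW}\mathbf 1_{\{W\ge0\}}\big]=e^{\Lambda(h)-hy}\big(g(hv)+O(1/\Delta)\big).
\]
Being a Laplace transform, $g$ is decreasing and log-convex, and $g'(s)=sg(s)-(2\pi)^{-1/2}$. Hence $0\ge(\log g)'(s)\ge(\log g)'(0)\ge-1$ for $s\ge0$, which in turn gives $(1+s)g(s)\ge(2\pi)^{-1/2}$. Combining these two bounds with \eqref{eq:saddle}, we obtain
\[
\frac{\Pr(X\ge y)}{1-\Phi(y)}=e^{\Lambda(h)-hy+y^2/2}\,\frac{g(hv)}{g(y)}\Big(1+O\Big(\frac{1+y}\Delta\Big)\Big)
=e^{O((y^2+y^3)/\Delta)}\Big(1+O\Big(\frac{1+y}\Delta\Big)\Big).
\]
If $c$ is small enough, we may take logarithms, and (c) follows.
\end{proof}

\subsection{Limit theorems for the logarithmic volume}

Both $\gamma>0$ and $\mu>-2$ may now depend on $n$. We consider the following regimes and rates:
\begin{itemize}
\item[(R1)] $\mu$ is fixed, or more generally arbitrary, and $\epsilon_n:=\sqrt{\log n}$;
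\item[(R2)] $\mu=n^\alpha$ with $\alpha\in(0,1)$, and $\epsilon_n:=n^\alpha\sqrt{\log n}$;
\item[(R3)] $n-\mu=o(n)$, and $\epsilon_n:=n$;
\item[(R4)] $\mu=\alpha n$ with $\alpha>0$, and $\epsilon_n:=n$.
\end{itemize}
These are the regimes of \cite{GT}, except that (R1) is restricted there to fixed $\mu$.

\begin{theorem}\label{thm:main}
In each of the regimes \textup{(R1)--(R4)} there are constants $c,C\in(0,\infty)$ for which the following statements hold.
\begin{itemize}
\item[(i)] For all $n\ge3$ and $y\ge0$,
\[
\Pr\big(|\widetilde Y_{\mu,n}|\ge y\big)\le2\exp\Big(-\frac{y^2}{2+Cy\epsilon_n^{-1}}\Big).
\]
\item[(ii)] For all sufficiently large $n$ and $0\le y\le c\epsilon_n$,
\[
\Big|\log\frac{\Pr(\widetilde Y_{\mu,n}\ge y)}{1-\Phi(y)}\Big|\le\frac{C(1+y^3)}{\epsilon_n},\qquad
\Big|\log\frac{\Pr(\widetilde Y_{\mu,n}\le-y)}{\Phi(-y)}\Big|\le\frac{C(1+y^3)}{\epsilon_n}.
\]
\item[(iii)] If $a_n\to\infty$ and $a_n/\epsilon_n\to0$, then $a_n^{-1}\widetilde Y_{\mu,n}$ satisfies a moderate deviations principle on $\R$ with speed $a_n^2$ and rate function $x^2/2$.
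\item[(iv)] For all $n\ge3$,
\[
\sup_{y\in\R}\big|\Pr(\widetilde Y_{\mu,n}\le y)-\Phi(y)\big|\le\frac C{\epsilon_n}.
\]
\end{itemize}
\end{theorem}

\begin{proof}
Let $\Delta$ be as in Proposition \ref{prop:cum}. The function $J_n$ is positive and increasing, and
\[
J_n(1)=\tfrac12\big(\log n-1+\tfrac1n\big)\ge\tfrac16\log n,\quad
J_n(n^\alpha)\sim\tfrac{1-\alpha}2\,n^{2\alpha}\log n,\quad
J_n(\alpha n)\ge\frac{(n-1)^2}{4(1+1/\alpha)^2}.
\]
These relations apply to (R1), (R2) and (R4), respectively, and the last one with $\alpha=\frac12$ applies to (R3) as soon as $\mu\ge n/2$. In every regime we therefore have $\Delta\ge c'\epsilon_n$ for all $n\ge3$ and some $c'>0$. Parts (i), (ii) and (iv) now follow from Lemma \ref{lem:tilt} applied to $\pm\widetilde Y_{\mu,n}$.

For (iii), fix $s\in\R$. Since $a_n/\Delta\to0$, the second bound in \eqref{eq:Lambda} shows that, for large $n$,
\[
a_n^{-2}\log\Ex e^{sa_n\widetilde Y_{\mu,n}}=\frac{s^2}2+O\Big(\frac{|s|^3a_n}\Delta\Big)\longrightarrow\frac{s^2}2.
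\]
The limit is finite and differentiable on $\R$. By the G\"artner--Ellis theorem \cite[Theorem 2.3.6]{DZ}, the principle holds with its Legendre transform $x^2/2$ as rate function.
\end{proof}

\begin{remark}
The constants are absolute in (R1) and depend only on $\alpha$ in (R2) and (R4). In (R3) they are absolute for all $n$ with $\mu\ge n/2$. In particular, Theorem \ref{thm:intro} (ii) holds, and the same bound with the same constant is valid for every weight $\mu>-2$.
\end{remark}

\section{Expectation, variance and large deviations for a fixed weight}\label{sec:fixed}

It remains to prove parts (i) and (iii) of Theorem \ref{thm:intro}. Part (i) is the case $\mu=-1$ of the next proposition, whose expansions are also found in \cite[Section 4.2]{GT}.

\begin{proposition}\label{prop:fixed}
As $n\to\infty$, locally uniformly in $\mu>-2$,
\[
\Ex Y_{\mu,n}=m_n+\frac{\mu+1}2\log n+O(1),\qquad\Var Y_{\mu,n}=\frac12\log n+O(1).
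\]
\end{proposition}

\begin{proof}
Proposition \ref{prop:cum} gives $\Var Y_{\mu,n}\ge\frac12\log n+O(1)$. For the upper bound, drop the negative terms in \eqref{eq:var} and use $\sum_{k\ge0}(p+k/\lambda)^{-2}\le p^{-2}+\lambda/p$. The first two families contribute $O(1)$, and the third at most $\sum_{i=1}^n(\frac1{i^2}+\frac1{2i})=\frac12\log n+O(1)$.

By \eqref{eq:cumdef} we have $\Ex Y_{\mu,n}=(\log F)'(t)-\log(\gamma\kappa_nn!)$. Recall that $(\log\Gamma)'(x)=\log x-\frac1{2x}+O(x^{-2})$ for $x\ge\frac12$. The first two quotients in \eqref{eq:F} thus contribute $\frac12\log n+O(1)$ and $\log n+O(1)$ to $(\log F)'(t)$. The product contributes
\[
\frac12\sum_{i=1}^n\Big(\log\frac{i+t}{n+t}-\frac1{i+t}\Big)+O(1)=\frac12\log\frac{n!}{n^n}+\frac{t-1}2\log n+O(1).
\]
By Stirling's formula, $\log(n!/n^n)=-n+\frac12\log n+O(1)$ and $\log(\kappa_nn!)=\frac n2\log(2\pi n)-\frac n2+O(1)$. Adding up gives the claim.
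\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:intro} \textup{(iii)}]
For fixed $s>0$, integrating \eqref{eq:cumdef} with $m=1$ gives
\[
\log\Ex e^{s(Y_n-m_n)}=\int_0^s\big(\Ex Y_{r-1,n}-m_n\big)\,\dd r=\frac{s^2}2w_n+O(1).
\]
Markov's inequality with $s=x$ yields $\Pr(Y_n-m_n\ge xw_n)\le e^{-x^2w_n/2+O(1)}$.

For the lower bound, let $s>x$. By the definition of $Z_\mu$, the law of $Y_n$ tilted by $e^{sY_n}$ is the law of $Y_{s-1,n}$. This variable has mean $m_n+sw_n+O(1)$ and variance $O(w_n)$. By Chebyshev's inequality it lies between $m_n+xw_n$ and $m_n+(2s-x)w_n$ with probability tending to $1$. Undoing the tilt, we get
\[
\Pr(Y_n-m_n\ge xw_n)\ge\exp\Big(\frac{s^2}2w_n-s(2s-x)w_n+O(1)\Big).
\]
Letting $n\to\infty$ and then $s\downarrow x$ completes the proof.
\end{proof}

\end{document}
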